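\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\e}{\varepsilon}

\title{Limit Theorems for Cloning Algorithms\\ beyond Uniform Stability}
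\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cloning algorithms with $N$ particles approximate Feynman--Kac flows with a random error of order $N^{-1/2}$ and a bias of order $N^{-1}$. For bounded potentials these rates are known to hold uniformly in time when the principal eigenfunction is bounded above and below, which fails in typical non-compact models. We remove both restrictions. A spectral gap in the supremum norm alone gives Gaussian concentration and bias $O(1/N)$ up to times exponential in $N$, and in general no longer. Under an additional Lyapunov condition these estimates hold for all times. For a gap in a weighted norm, with a weight that has $q>1$ moments in a Lyapunov sense, the $p$-th moment of the error decays uniformly in time with exponent $\min(p/2,q-1)$ and the bias with exponent $\min(1,q-1)$, up to an arbitrarily small loss in $q-1$. A family of birth--death chains shows that the time horizon and both exponents are optimal. The results also cover Fleming--Viot systems with general Markov mutation and require no gradient estimates.
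\end{abstract}

\section{Introduction}

Cloning algorithms \cite{GKP,LT} estimate large deviation functions of Markov processes by running $N$ copies of the process and selecting among them according to a potential. Like Fleming--Viot systems and diffusion Monte Carlo, they are particle approximations of a Feynman--Kac model \cite{DM,DMM}. The quantities of interest are long-time limits, so error bounds are most useful when they do not depend on the time horizon.

Angeli, Grosskinsky and Johansen \cite[Theorem 3.2]{AGJ} proved such bounds for cloning algorithms, building on Rousset \cite{Rousset}: the $L^p$ error is $O(N^{-1/2})$ and the bias is $O(N^{-1})$. Cloez and Corujo \cite{CC} obtained the same rates for Moran models. Journel and Rousset \cite{JR} added exponential concentration for mean field systems, assuming carr\'e du champ estimates on the semigroup. All these results need stability uniformly in the initial condition, with a principal eigenfunction $r$ bounded above and below. This already excludes a random walk with drift and a potential supported at one site. Sharp estimates without such uniformity are stated as an open problem in \cite{JR}.

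Less is known in the non-uniform case. Champagnat and Villemonais \cite{CV}, extending \cite{AFGJ}, obtained a rate $N^{-a}$ with $a<1/2$ for the stationary Fleming--Viot system, provided that the mutation process has a Lyapunov rate larger than the supremum of the killing rate. In discrete time, Caffarel, Del Moral and de Montella \cite{CDM} proved time-uniform convergence under Lyapunov and monotonicity conditions, and divergence for unstable linear mutation. Del Moral and Gerber \cite{DG} treat confining potentials in discrete time, with bounds that carry logarithmic factors in $N$ and in the horizon. Hard killing in a bounded domain is a different setting, for which we refer to \cite{CCJS} and the references there.

One would like the optimal rates to follow from a spectral gap alone. In this paper we show that this is false for two distinct reasons, and we determine what is true in each case. If $r$ is not bounded below, the whole population can escape to a region where $r$ is small. For a gap in the supremum norm we show that this takes a time exponential in $N$, and that a Lyapunov condition prevents it from affecting the error at any time. Our condition contains both the uniform case and the drift condition of \cite{CV}. If $r$ is not bounded above, a single particle with $r(x)$ of order $N$ can take over the population. This produces an error term of order $N^{1-q}$, where $q$ measures the integrability of $r$. The usual mean square error and bias persist for $q>2$ and fail in general for $q<2$. A similar threshold separates fully pushed from semipushed fronts in branching models \cite{Tourniaire}.

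The proof uses the telescoping decomposition of Del Moral \cite[Chapter 7]{DM} and the unbiasedness of unnormalised particle measures. Lyapunov functionals of the empirical measure appear in \cite{AFGJ,CV}, and negative moments of normalising factors in \cite{Whiteley}. We add a drift inequality for fractional powers of the empirical Lyapunov function, and a local error estimate that needs only such fractional moments.

Section \ref{sec:setting} describes the models and our hypotheses. Section \ref{sec:ips} states the main result, Theorem \ref{thm:main}, and Section \ref{sec:proof} proves it. Section \ref{sec:sharp} shows that it is sharp. Section \ref{sec:scgf} applies the method to the scaled cumulant generating function, and Section \ref{sec:disc} lists what remains open.

\section{Mathematical Setting}\label{sec:setting}

\subsection{Dynamics and Feynman--Kac models}

Let $E$ be a Polish space. All functions are Borel measurable, $\|\cdot\|$ is the supremum norm and $\|\cdot\|_p$ is the norm of $L^p(\P)$. Let $P^0_t$ be the semigroup of a conservative strong Markov process on $E$ with c\`adl\`ag paths, and let $J(x,dy)$ be a kernel with $\|J1\|<\infty$. The process $X$ moves according to $P^0_t$ and, in addition, jumps at rate $J(x,dy)$. We write $\LL f=Jf-(J1)f$ for the generator of these jumps. The case $P^0_t=\mathrm{Id}$ is the pure jump setting of \cite{AGJ}. The case $J=0$ includes diffusions and chains with unbounded rates.

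Fix a bounded potential $\VV$ and an initial law $\mu_0$, and set
\[
P^\VV_tf(x)=\E_x\Big[f(X_t)\,e^{\int_0^t\VV(X_s)ds}\Big],\qquad
\Phi_t(\eta)=\frac{\eta P^\VV_t}{\eta P^\VV_t1},\qquad \mu_t=\Phi_t(\mu_0).
\]
Duhamel's formula reads
\begin{equation}\label{duhamel}
P^\VV_tf=P^0_tf+\int_0^tP^\VV_s(\LL+\VV)P^0_{t-s}f\,ds .
\end{equation}
Define $\HH(\mu,f)=\mu(\LL f+\VV f)-\mu(\VV)\mu(f)$. Differentiating $\Phi_s(\eta)(P^0_{t-s}f)$ in $s$ with the help of \eqref{duhamel} gives, for bounded $f$,
\begin{equation}\label{flow}
\Phi_t(\eta)(f)=\eta(P^0_tf)+\int_0^t\HH\big(\Phi_s(\eta),P^0_{t-s}f\big)\,ds,
\qquad \eta P^\VV_t1=e^{\int_0^t\Phi_s(\eta)(\VV)ds}.
\end{equation}

\subsection{Stability and confinement}

We call $W:E\to[1,\infty)$ a \emph{weight} if $JW\le CW$ and $P^0_tW\le CW$ for some $C$ and all $t\le1$. Iterating \eqref{duhamel} then gives $P^\VV_tW\le Ce^{Ct}W$ for a larger $C$.

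\begin{assumption}[Spectral gap]\label{ass:gap}
There are a weight $W$, a number $\lambda_0$, a function $r>0$ and a probability measure $\mu_\infty$ with $\mu_\infty(W)<\infty$ and $\mu_\infty(r)=1$, such that $Q_t:=e^{-\lambda_0t}P^\VV_t$ satisfies $Q_tr=r$, $\mu_\infty Q_t=\mu_\infty$ and
\begin{equation}\label{gap}
|Q_tf-r\,\mu_\infty(f)|\le\alpha\rho^t\,W\qquad\text{for all }|f|\le W,\ t\ge0,
\end{equation}
with constants $\alpha>0$ and $\rho\in(0,1)$.
\end{assumption}

Taking $f=1$ and $t=0$ shows that $r\le(1+\alpha)W$. General criteria for \eqref{gap} are given in \cite{BCGM,CV2}. The one we need is in Appendix \ref{app}.

\begin{assumption}[Confinement]\label{ass:conf}
There is a weight $U$ with $\mu_0(U)<\infty$ such that $r$ is bounded away from zero on each set $\{U\le M\}$, and
\begin{equation}\label{drift}
P^\VV_{s_0}U\le\theta\,\Big(\inf_{x\in E}P^\VV_{s_0}1(x)\Big)\,U+C_0
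\end{equation}
for some $s_0>0$, $\theta\in(0,1)$ and $C_0<\infty$.
\end{assumption}

Thus $U$ must grow more slowly than the total mass does from the least favourable starting point. In the pure jump case a sufficient condition for \eqref{drift} is
\begin{equation}\label{driftgen}
(\LL+\VV)U\le aU+C,\qquad \inf_xP^\VV_t1(x)\ge c\,e^{bt}\ \text{ for all }t,\qquad a<b,\quad c>0 .
\end{equation}
Indeed, the first inequality gives $P^\VV_tU\le e^{at}U+C_t$, and we take $s_0$ large. The choice $b=\inf\VV$ is always possible. In the same way, the drift condition of \cite{CV} implies \eqref{drift}.

\begin{remark}
The uniform case is $W=U=1$ and $\inf r>0$, where \eqref{drift} is trivial. This is how we read Assumption 2.2 of \cite{AGJ}. As printed, it omits the factor $r$ in \eqref{gap}, which would force $r$ to be constant.
\end{remark}

\section{Interacting Particle Approximations}\label{sec:ips}

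\subsection{A general convergence result}

For $\ux\in E^N$ let $m(\ux)=\frac1N\sum_i\delta_{x_i}$. We consider Markov processes $\xi_t$ on $E^N$ whose coordinates move independently according to $P^0_t$, and which jump from $\ux$ to $\uy$ at rate $J^N(\ux,d\uy)$, where $J^N$ has bounded total mass. We put
\[
L^NF(\ux)=\int J^N(\ux,d\uy)\big(F(\uy)-F(\ux)\big),\qquad
I(\ux,\uy)=\{i:x_i\ne y_i\},\qquad \mu^N_t=m(\xi_t).
\]

\begin{assumption}\label{ass:ips}
The initial particles are i.i.d.\ with law $\mu_0$. There is a constant $K$ such that for all $N$ and $\ux$:
\begin{enumerate}
\item[(a)] $L^NF(\ux)=\HH(m(\ux),f)$ whenever $F(\ux)=m(\ux)(f)$ with $f$ bounded;
\item[(b)] $|I(\ux,\uy)|\le K$ for $J^N(\ux,\cdot)$-almost every $\uy$;
\item[(c)] $J^N(\ux,\{\uy:y_i\ne x_i\})\le K$ for every $i$.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:gap} and \ref{ass:ips} hold, and write $e^N_t(f)=\mu^N_t(f)-\mu_t(f)$ for $\|f\|\le1$. The constants below do not depend on $N$, $t$, $f$ or $u$.
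\begin{enumerate}
\item[(i)] If $W=1$, there are $c,C>0$ such that, for all $t\le e^{cN}$ and $u>0$,
\begin{equation}\label{conc}
\P\big(|e^N_t(f)|>u\big)\le2e^{-cNu^2},\qquad \big|\E\, e^N_t(f)\big|\le\frac CN .
\end{equation}
\item[(ii)] If $W=1$ and Assumption \ref{ass:conf} holds, then \eqref{conc} holds for all $t\ge0$.
\item[(iii)] If Assumption \ref{ass:conf} holds with $U\ge W^q$ for some $q>1$, then for every $p\ge2$ and $0<\kappa<q-1$ there is $C$ such that
\begin{equation}\label{poly}
\sup_{t\ge0}\E\,|e^N_t(f)|^p\le\frac{C}{N^{\min(p/2,\kappa)}},\qquad
\sup_{t\ge0}\big|\E\, e^N_t(f)\big|\le\frac{C}{N^{\min(1,\kappa)}} .
\end{equation}
\end{enumerate}
\end{thm}

For $q>2$, part (iii) gives bias $O(N^{-1})$, and $L^p$ error $O(N^{-1/2})$ for all $p<2(q-1)$. The existence of some $q>1$ is not an extra hypothesis: by Proposition \ref{prop:auto}, part (iii) applies whenever Assumptions \ref{ass:gap} and \ref{ass:conf} hold with the same weight.

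\begin{remark}
When $W=1$, condition (c) is used only to bound the carr\'e du champ of $L^N$ at $m(\cdot)(f)$ by $C\|f\|^2/N$. It can then be replaced by this bound, which is part of \cite[Assumption 3.1]{AGJ}. So part (ii) contains \cite[Theorem 3.2]{AGJ}, and shows that its $L^p$ constant grows at most like $\sqrt p$.
\end{remark}

\subsection{Mean field systems and the cloning algorithm}

In a mean field system each particle performs the jumps $J$ independently, and particle $i$ adopts the position of particle $j$ at rate $w(x_i,x_j)/N$. Here $w\ge0$ is bounded and $w(x,y)-w(y,x)=\VV(y)-\VV(x)$. Summing over $i$ and $j$ gives (a), and (b) and (c) are clear. For $\VV\le0$, the choice $w(x,y)=-\VV(x)$ is the Fleming--Viot system in which the replacement is drawn among all $N$ particles.

In the cloning algorithm of \cite[Section 3.3]{AGJ}, $P^0_t=\mathrm{Id}$ and a level $v\in\R$ is fixed. Just before each of its jumps, particle $i$ copies itself onto a uniformly chosen set of particles, of bounded random size with mean $(\VV(x_i)-v)^+/J1(x_i)$. It is also replaced by a uniformly chosen particle at rate $(\VV(x_i)-v)^-$. Condition (a) is \cite[Proposition 3.4]{AGJ}, and (b) is the bound on the clone size. Condition (c) holds because a given particle changes at rate at most $\|J1\|+2\|\VV-v\|$.

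\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Adding a constant to $\VV$ changes neither $\HH$, nor $\Phi_t$, nor the validity of the assumptions. We therefore assume $\lambda_0=0$, so that $Q_t=P^\VV_t$. The constants $c,C>0$ may change from line to line.

\subsection{Local error estimates}

We say that the system \emph{starts from $\eta$} if $\xi^1_0,\dots,\xi^N_0$ are independent and the average of their laws is $\eta$. This covers i.i.d.\ and deterministic initial conditions. In this case we put
\[
Z_t=\exp\int_0^t\mu^N_s(\VV)\,ds,\qquad \nu^N_t=Z_t\,\mu^N_t,\qquad D_t=\nu^N_t-\eta Q_t .
\]
Fix $t$ and a bounded function $F$ on $E^N$, and let $F_s=(P^0_{t-s})^{\otimes N}F$. By Duhamel's formula for the particle system, $F_s(\xi_s)-\int_0^sL^NF_u(\xi_u)du$ is a bounded martingale on $[0,t]$. Hence, for bounded progressively measurable $a$ and $Y_s=\exp\int_0^sa_u\,du$,
\begin{equation}\label{product}
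\E[Y_tF(\xi_t)]=\E F_0(\xi_0)+\int_0^t\E\big[Y_s\,(L^NF_s+a_sF_s)(\xi_s)\big]\,ds .
\end{equation}

\begin{lemma}\label{lem:basic}
For $f\ge0$ we have $\E\,\nu^N_t(f)=\eta Q_tf$ and
\begin{equation}\label{rate}
\int J^N(\ux,d\uy)\sum_{i\in I(\ux,\uy)}\big(f(x_i)+f(y_i)\big)\le CN\,m(\ux)(f+Jf).
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may take $f$ bounded. The first claim is standard; see \cite[Proposition 3.3]{AGJ}. In the present setting, \eqref{product} with $F=m(\cdot)(f)$ and $a_s=\mu^N_s(\VV)$ shows that $\E\,\nu^N_t$ solves the equation \eqref{duhamel} satisfied by $\eta Q_t$. Uniqueness follows from Gronwall's lemma in total variation. By (a), the left side of \eqref{rate} equals $N\HH(m(\ux),f)+2\int J^N\sum_{i\in I}f(x_i)$. Now use (c).
\end{proof}

The next estimate is a Bernstein inequality in moment form. Given weights $W$ and $U$, let $\mathcal O(\eta)$ be the set of positive measures $\omega$ with $\omega(W)\le\eta(W)$ and $\omega(U)\le\eta(U)$. For $B\ge1$ put $W_B=\min(W,B)$ and
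\[
\sigma_B^2=\sup_{\omega\in\mathcal O(\eta)}\omega(W_B^2).
\]

\begin{lemma}\label{lem:bern}
For any weights $W,U$ and any $S,R\ge1$ there is $C$ with the following property. If the system starts from $\eta$ with $\eta(W)\le R$, then for all $t\le S$, $B\ge1$, $p\ge1$ and $|f|\le W_B$,
\[
\|D_t(f)\|_p\le C\Big(\sigma_B\sqrt{p/N}+Bp/N\Big).
\]
\end{lemma}

\begin{proof}
Write
\[
\eta_s=\Phi_s(\eta),\qquad \delta_s=\mu^N_s-\eta_s,\qquad \varphi_s=P^0_{t-s}f,\qquad \zeta_s=(\mathrm{Id}+J)P^0_{t-s}(f^2).
\]
The operators $J$ and $P^0_s$, $s\le S$, map $W_B$ to a function bounded by $CW_B$. Therefore $|\varphi_s|+|(\LL+\VV)\varphi_s|\le CW_B$ and $\zeta_s\le CBW_B$. Define
\[
\mathcal E=\mu^N_t(f)-\eta(\varphi_0)-\int_0^t\HH(\mu^N_s,\varphi_s)\,ds,\qquad
\mathcal A=\eta P^0_t(f^2)+\int_0^t\mu^N_s(\zeta_s)\,ds .
\]

We first prove that
\begin{equation}\label{expo}
\E\exp\big(N\lambda\mathcal E-CN\lambda^2\mathcal A\big)\le1\qquad\text{for }|\lambda|\le1/B .
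\end{equation}
Take $F(\ux)=\exp(\lambda\sum_if(x_i))$. Then $F_s(\ux)=\exp\sum_ig_s(x_i)$ with $g_s=\log P^0_{t-s}e^{\lambda f}$ and $|g_s|\le1$. Jensen's inequality and the bound $e^z\le1+z+z^2$ on $[-1,1]$ give
\[
0\le g_s-\lambda\varphi_s\le\lambda^2P^0_{t-s}(f^2),\qquad g_s^2\le4\lambda^2P^0_{t-s}(f^2).
\]
For a jump from $\ux$ to $\uy$ let $\Sigma=\sum_i(g_s(y_i)-g_s(x_i))$. By (b), $|\Sigma|\le2K$ and $\Sigma^2\le2K\sum_{i\in I}(g_s^2(x_i)+g_s^2(y_i))$. Using (a) and \eqref{rate},
\[
\frac{L^NF_s}{F_s}(\ux)=\int J^N(e^\Sigma-1)\le\int J^N(\Sigma+C\Sigma^2)
\le N\lambda\,\HH(m(\ux),\varphi_s)+CN\lambda^2\,m(\ux)(\zeta_s).
\]
By independence and the inequality of arithmetic and geometric means,
\[
\E F_0(\xi_0)\le\big(\eta P^0_te^{\lambda f}\big)^N\le\exp\big(N\lambda\,\eta(\varphi_0)+N\lambda^2\,\eta P^0_t(f^2)\big).
\]
Now \eqref{expo} follows from \eqref{product} with $a_s=-(L^NF_s/F_s)(\xi_s)$.

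Fix $0<\lambda\le1/B$. By \eqref{expo} for $\pm\lambda$, the variable $N\lambda|\mathcal E|-CN\lambda^2\mathcal A$ exceeds $y>0$ with probability at most $2e^{-y}$. Hence
\[
\|\mathcal E\|_p\le C\lambda\|\mathcal A\|_p+\frac{2p}{N\lambda}.
\]
Let $E_p(t)=\sup_{s\le t}\sup_{|g|\le W_B}\|\delta_s(g)\|_p$, a bounded nondecreasing function. The measures $\eta P^0_t$ and $\eta_s(\mathrm{Id}+J)P^0_{t-s}$ belong to $C\,\mathcal O(\eta)$, so
\[
\|\mathcal A\|_p\le C\sigma_B^2+CB\int_0^tE_p(s)\,ds .
\]
On the other hand, \eqref{flow} gives
\[
\delta_t(f)=\mathcal E+\int_0^t\Big[\delta_s\big((\LL+\VV)\varphi_s\big)-\mu^N_s(\VV)\,\delta_s(\varphi_s)-\delta_s(\VV)\,\eta_s(\varphi_s)\Big]ds,
\]
where $|\eta_s(\varphi_s)|\le CR$ and $|\VV|\le CW_B$. Since $\lambda B\le1$, we obtain
\[
E_p(t)\le C\Big(\lambda\sigma_B^2+\frac p{N\lambda}\Big)+C\int_0^tE_p(s)\,ds .
\]
Apply Gronwall's lemma and choose $\lambda=\min(1/B,\sqrt{p/N}/\sigma_B)$. This proves the stated bound for $E_p(S)$. Finally,
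\[
D_t(f)=Z_t\,\delta_t(f)+(Z_t-\eta Q_t1)\,\eta_t(f),
\]
and $|Z_t-\eta Q_t1|\le C\int_0^t|\delta_s(\VV)|\,ds$ by \eqref{flow}.
\end{proof}

Apply the lemma with the weights $W=U=1$ and $B=1$, using the trivial bound $|D_t(f)|\le C$ when $p>N$. For every $\eta$, $t\le S$, $\|f\|\le1$ and $p\ge1$ we get
\begin{equation}\label{unweighted}
\|D_t(f)\|_p\le C\sqrt{p/N},\qquad\text{and hence}\qquad \P(|D_t(f)|>u)\le2e^{-cNu^2}.
\end{equation}
For unbounded test functions we use the truncated power $\psi_p(z)=\min(|z|^p,|z|)$.

\begin{lemma}\label{lem:trunc}
Let $U\ge W^q$ be weights and $0<\kappa<q-1$. There is $\beta\in(0,1)$, depending only on $\kappa$ and $q$, with the following property. For all $S,R\ge1$ and $p\ge2$ there is $C$ such that
\[
\E\,\psi_p\big(D_t(g)\big)\le CN^{-\min(p/2,\kappa)}\,\eta(U)^\beta
\]
whenever $\eta(W)\le R$, $t\le S$ and $|g|\le W$.
\end{lemma}

\begin{proof}
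Increasing $\kappa$ slightly, we may assume $\kappa\ne1$. Then $p_0:=\max(2,2\kappa)>1+\kappa$. Choose $q_1$ with $1+\kappa<q_1<\min(q,p_0)$, and set $\beta=(q_1-1)/(q-1)$ and $y=\eta(U)^\beta\ge1$.

For $\omega\in\mathcal O(\eta)$, H\"older's inequality gives $\omega(W^{q_1})\le\omega(W)^{1-\beta}\omega(W^q)^\beta\le Ry$. If $q_1>2$, it also gives $\omega(W^2)^{q_1-1}\le\omega(W)^{q_1-2}\omega(W^{q_1})$. Therefore
\begin{equation}\label{sigma}
\sigma_B^2\le RB\ \text{ always},\qquad
\sigma_B^{2(q_1-1)}\le Cy\ \text{ if }\kappa>1,\qquad
\sigma_B^2\le CB^{2-q_1}y\ \text{ if }\kappa<1 .
\end{equation}
Fix $\e\in(0,1/2)$ with $(1-\e)(q_1-1)\ge\kappa$, and $j\ge2q_1$ with $\e j\ge2\kappa$. For $u\in[N^{-1/2},1]$ let $B=uN^{1-\e}\ge1$, and split $g$ into $g_1=g\one_{W\le B}$ and $g_2=g\one_{W>B}$. By Lemmas \ref{lem:basic} and \ref{lem:bern},
\begin{align}
\E|D_t(g_2)|&\le2B^{1-q_1}\,\eta Q_t(W^{q_1})\le Cy\,u^{1-q_1}N^{-\kappa},\label{g2}\\
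\E|D_t(g_1)/u|^j&\le C\Big(\frac{\sigma_B^2}{Nu^2}\Big)^{j/2}+CN^{-\e j}.\label{g1}
\end{align}
Apply Markov's inequality to both. As probabilities are at most one, the exponent $j/2$ may then be lowered to $q_1-1$ if $\kappa>1$, and to $1$ if $\kappa<1$. With \eqref{sigma} this gives
\[
\P\big(|D_t(g)|>2u\big)\le Cy\Big(N^{-\kappa}u^{-q_1}+\one_{\kappa>1}\,(Nu^2)^{1-q_1}\Big).
\]
Integrate against $u^{p_0-1}du$ over $[N^{-1/2},1]$. Both terms contribute at most $CyN^{-\kappa}$: the first because $p_0>q_1$, the second because $p_0=2\kappa<2(q_1-1)$ when $\kappa>1$. The range $u<N^{-1/2}$ contributes at most $CN^{-p_0/2}\le CN^{-\kappa}$. Thus
\[
\E\min(|D_t(g)|,2)^{p_0}\le CyN^{-\kappa}.
\]
For $u=1$ we have $|D_t(g)|\one_{|D_t(g)|>2}\le2|D_t(g_1)|^j+2|D_t(g_2)|$. The mean of the right side is at most $CyN^{-\kappa}$, by \eqref{g2}, \eqref{g1} and $\sigma_B^2/N\le RN^{-\e}$. This proves the lemma for $p=p_0$.

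For $p>p_0$ use $\psi_p\le\psi_{p_0}$. For $2\le p<p_0$ use $\psi_p\le\psi_{p_0}^{p/p_0}+\psi_{p_0}$ and Jensen's inequality.
\end{proof}

\subsection{Confinement of the particle system}

\begin{lemma}\label{lem:lyap}
Under Assumption \ref{ass:conf}, let $\beta\in(0,1)$ and $\Psi(\mu)=\mu(U)^\beta$. There are $\theta_1\in(0,1)$, $C_1$ and $N_0$ such that, for $N\ge N_0$, every system started from $\eta$ satisfies
\[
\E\,\Psi(\mu^N_{js_0})\le\theta_1\Psi(\eta)+C_1\qquad\text{for all integers }j\ge1 .
\]
\end{lemma}

\begin{proof}
Let $m_0=\inf_xQ_{s_0}1(x)>0$ and $\gamma=\beta/(1-\beta)$. The variable $Z_{s_0}=\nu^N_{s_0}(1)$ and its mean $\eta Q_{s_0}1$ lie in a fixed compact subset of $(0,\infty)$. So \eqref{unweighted} gives $\E Z_{s_0}^{-\gamma}\le m_0^{-\gamma}(1+CN^{-1/2})$, uniformly in $\eta$. By H\"older's inequality, Lemma \ref{lem:basic} and \eqref{drift},
\[
\E\,\Psi(\mu^N_{s_0})\le\big(\E\,\nu^N_{s_0}(U)\big)^\beta\big(\E Z_{s_0}^{-\gamma}\big)^{1-\beta}
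\le(1+CN^{-1/2})\big(\theta\,\eta(U)+C_0/m_0\big)^\beta .
\]
For large $N$ this is at most $\theta_1\Psi(\eta)+C$ with $\theta_1<1$. Iterate, and take $C_1=C/(1-\theta_1)$.
\end{proof}

Since $|e^N_t(f)|\le2$, it suffices to prove the theorem for large $N$. We now fix the parameters. In case (iii), take $\kappa'\in(\kappa,q-1)$ and let $\beta$ be given by Lemma \ref{lem:trunc} for $\kappa'$. In case (ii), take $\beta=1/2$. In both cases set $\theta_2=(1+\theta_1)/2$ and $M=C_1/(\theta_2-\theta_1)$. Define the set of good measures
\[
G=\{\mu:\ \mu(W)\le R,\ \mu(r)\ge1/R\}.
\]
We choose $R\ge2\mu_\infty(W)+1$ so large that $\mu_0\in G$ and, in cases (ii) and (iii), $\{\Psi\le M\}\subset G$. The latter is possible because $W\le U$, because $\mu(U)\le M'$ implies $\mu(\{U\le2M'\})\ge1/2$, and because $r$ is bounded below on $\{U\le2M'\}$. Finally, choose $S\ge1$ with $4\alpha\rho^SR^2\le1$, and take it to be a multiple of $s_0$ in cases (ii) and (iii).

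For $\mu\in G$, \eqref{gap} gives
\begin{equation}\label{mixed}
|\mu Q_sg-\mu(r)\mu_\infty(g)|\le\mu(r)/4\qquad\text{for }s\ge S,\ |g|\le W .
\end{equation}
Since also $Q_s1\ge e^{-S\|\VV\|}$ for $s\le S$, it follows that for $\mu\in G$, $s\ge0$ and $\|f\|\le1$,
\begin{equation}\label{goodflow}
\mu Q_s1\ge c,\qquad |\Phi_s(\mu)(f)-\mu_\infty(f)|\le C\rho^s .
\end{equation}

From now on, $\eta_0=\mu_0$ and $\eta_k=\mu^N_{kS}$ for $k\ge1$. Let $\FF_0$ be trivial and $\FF_k=\sigma(\xi_s:s\le kS)$ for $k\ge1$. Given $\FF_k$, the shifted system $\xi_{kS+\cdot}$ starts from $\eta_k$. We write $\nu_{k,s}$ and $D_{k,s}$ for its measures $\nu^N_s$ and $D_s$. In cases (ii) and (iii), Lemma \ref{lem:lyap} gives
\begin{equation}\label{psi}
\sup_k\E\,\Psi(\eta_k)\le C,\qquad
\E[\Psi(\eta_{k+1})\mid\FF_k]\le\theta_2\Psi(\eta_k)\ \text{ on }\{\eta_k\notin G\}.
\end{equation}
Fix $\delta>0$. Let $s\le S$, and let $g$ be an $\FF_k$-measurable test function with $|g|\le CW$. By \eqref{unweighted}, or by Lemma \ref{lem:trunc} and \eqref{psi},
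\begin{equation}\label{local}
\P\big(\eta_k\in G,\ |D_{k,s}(g)|>\delta\big)\le\e_N,\qquad
\E\big[\psi_p(D_{k,s}(g));\,\eta_k\in G\big]\le CN^{-\min(p/2,\kappa')} .
\end{equation}
In case (iii), $\e_N=CN^{-\kappa'}$. In cases (i) and (ii), $\e_N=Ce^{-cN}$ and we set $\kappa'=\infty$.

We will look back over $\ell$ steps. Take $\ell=N$ in cases (i) and (ii). In case (iii), take the least $\ell$ with $\max(\theta_2,\rho^S)^\ell\le N^{-\kappa'}$, so that $\ell\le C\log N$.

\begin{lemma}\label{lem:good}
On the event
\[
\Omega'_k=\big\{\eta_k\in G,\ |D_{k,S}(g)|\le1/(4R)\text{ for }g=1,W,r\big\}
\]
we have $\eta_{k+1}\in G$. Moreover, $\P(\eta_k\notin G)\le3k\e_N$ in case (i), and $\sup_k\P(\eta_k\notin G)\le C\ell\e_N$ in cases (ii) and (iii).
\end{lemma}

\begin{proof}
Let $h=\eta_k(r)\ge1/R$. On $\Omega'_k$, \eqref{mixed} and $Q_Sr=r$ give
\[
h/2\le\nu_{k,S}(1)\le3h/2,\qquad \nu_{k,S}(W)\le h\big(\mu_\infty(W)+1/2\big),\qquad \nu_{k,S}(r)\ge3h/4 .
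\]
Thus $\eta_{k+1}(W)\le R$ and $\eta_{k+1}(r)\ge1/2$, which proves the first claim. By \eqref{local},
\[
\P(\eta_k\in G,\ \eta_{k+1}\notin G)\le3\e_N .
\]
Since $\eta_0\in G$, this settles case (i). In the other cases, $\eta_k\notin G$ implies either that an exit from $G$ occurred in the last $\ell$ steps, or that $k\ge\ell$ and $\eta_{k-\ell},\dots,\eta_k$ all lie outside $G$. As $\Psi\ge1$, the second event has probability at most $C\theta_2^\ell$ by \eqref{psi}.
\end{proof}

\subsection{Concentration, moment and bias estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$ and $\|f\|\le1$, and let $n=\lfloor t/S\rfloor$. For $0\le k\le n$ put
\[
\Theta_k=\Phi_{t-kS}(\eta_k)(f),\qquad s_k=\min(S,t-kS),\qquad \tau_k=t-kS-s_k,
\]
and let $\Theta_{n+1}=\mu^N_t(f)$. Then $\Theta_0=\mu_t(f)$ and $\sum_k\rho^{\tau_k}\le C$. Let $m_k=\eta_kQ_{t-kS}1$. Because $\eta_kQ_{t-kS}(f-\Theta_k)=0$,
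\[
\Delta_k:=\Theta_{k+1}-\Theta_k
=\frac{\nu_{k,s_k}\big(Q_{\tau_k}(f-\Theta_k)\big)}{\nu_{k,s_k}(Q_{\tau_k}1)}
=\rho^{\tau_k}\frac{A_k}{1+A'_k},
\]
where
\[
A_k=D_{k,s_k}\Big(\frac{Q_{\tau_k}(f-\Theta_k)}{\rho^{\tau_k}m_k}\Big),\qquad
A'_k=D_{k,s_k}\Big(\frac{Q_{\tau_k}1}{m_k}\Big).
\]
On $\{\eta_k\in G\}$ both test functions are bounded by $CW$. This follows from \eqref{gap}, \eqref{goodflow} and the decomposition $f-\Theta_k=(f-\mu_\infty(f))+(\mu_\infty(f)-\Theta_k)$. So \eqref{local} applies to $A_k$ and $A'_k$.

Let $k_0=\max(0,n-\ell)$ and
\[
\Omega_k=\{\eta_k\in G,\ |A_k|\le1,\ |A'_k|\le1/2\}.
\]
By \eqref{local} and Lemma \ref{lem:good},
\begin{equation}\label{bad}
\rho^{\ell S}+\sum_{k=k_0}^n\P(\Omega_k^c)\le\delta_N,\qquad
\delta_N=\begin{cases}Ce^{-cN}&\text{in cases (i) and (ii)},\\ CN^{-\kappa}&\text{in case (iii)}.\end{cases}
\end{equation}
In case (i) we have used $t\le e^{cN}$ with $c$ small enough. In case (iii) we have used $\ell^2N^{-\kappa'}\le CN^{-\kappa}$. Now write
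\begin{equation}\label{tele}
e^N_t(f)=(\Theta_{k_0}-\Theta_0)+\sum_{k=k_0}^n\Delta_k .
\end{equation}
The first term vanishes if $k_0=0$. Otherwise it is at most $C\rho^{\ell S}$ in absolute value on $\{\eta_{k_0}\in G\}$, by \eqref{goodflow}.

\emph{Moments.} We use \eqref{tele} on $\bigcap_{k=k_0}^n\Omega_k$, and $|e^N_t(f)|\le2$ on the complement. This gives
\[
\|e^N_t(f)\|_p\le C\delta_N+2\delta_N^{1/p}+2\sum_{k=k_0}^n\rho^{\tau_k}\|A_k\one_{\Omega_k}\|_p .
\]
In case (iii), $|A_k|^p=\psi_p(A_k)$ on $\Omega_k$, so \eqref{local} gives the first bound in \eqref{poly}. In cases (i) and (ii), \eqref{unweighted} gives $\|A_k\one_{\Omega_k}\|_p\le C\sqrt{p/N}$, and also $e^{-cN/p}\le\sqrt{p/(cN)}$. Hence $\|e^N_t(f)\|_p\le C\sqrt{p/N}$ for all $p\ge1$, with $C$ independent of $p$. This is equivalent to the tail bound in \eqref{conc}.

\emph{Bias.} By Lemma \ref{lem:basic}, $\E[A_k;\eta_k\in G]=0$. Since $|z|\le1+\psi_2(z)$,
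\[
|\E[A_k;\Omega_k]|\le\P(\Omega_k^c)+\E[\psi_2(A_k);\eta_k\in G].
\]
On $\Omega_k$ we have
\[
|\Delta_k-\rho^{\tau_k}A_k|\le2\rho^{\tau_k}|A_kA'_k|\le\rho^{\tau_k}\big(\psi_2(A_k)+\psi_2(A'_k)\big),
\]
and $|\Delta_k|\le2$ everywhere. With \eqref{local} we obtain
\[
|\E\Delta_k|\le3\P(\Omega_k^c)+C\rho^{\tau_k}N^{-\min(1,\kappa')} .
\]
Summing in \eqref{tele} and using \eqref{bad} gives $|\E\,e^N_t(f)|\le C\delta_N+CN^{-\min(1,\kappa')}$. This proves the bias bounds in all three cases.
\end{proof}

\section{Sharpness for Birth--Death Chains}\label{sec:sharp}

Let $X$ be the pure jump process on $\N_0$ that steps up at rate $1$ and, when not at $0$, steps down at rate $d>0$. For $0<z<\min(d,\sqrt d)$ take
\[
\VV=d\,(1/z-1)\,\one_{\{0\}},\qquad \chi(w)=w+d/w-1-d .
\]
The function $\phi_w(x)=w^x$ satisfies $(\LL+\VV)\phi_w=\chi(w)\phi_w$ on $\{x\ge1\}$, and for $w=z$ this also holds at $0$. We have $\chi(w)<\chi(z)$ exactly when $z<w<d/z$. By Proposition \ref{prop:gap}, Assumption \ref{ass:gap} holds with $W=\phi_w$ for every such $w\ge1$, and
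\[
\lambda_0=\chi(z),\qquad r(x)\propto z^x,\qquad \mu_\infty(x)\propto(z/d)^x .
\]
Here $\mu_\infty$ is found from detailed balance. Unless $z=1$, this model lies outside the uniform case.

\begin{thm}\label{thm:sharp}
In parts (a) and (c), the particle system is any system satisfying Assumption \ref{ass:ips}.
\begin{enumerate}
\item[(a)] If $z<1<d$ and $\mu_0$ has finite support, then \eqref{conc} holds for all $t\ge0$.
\item[(b)] If $z<d<1$ and $\mu_0=\delta_0$, then Assumption \ref{ass:gap} holds with $W=1$, and Assumption \ref{ass:conf} holds except that $\theta=1$. For the mean field system with $w(x,y)=\VV(y)$ there is $C$ such that, for large $N$,
\[
\sup_{t\le e^{CN}}|\E\,e^N_t(\VV)|\ge\lambda_0/2>0 .
\]
\item[(c)] If $1<z<\sqrt d$ and $\mu_0=\mu_\infty$, let $q_*=\log d/\log z-1>1$. The hypotheses of Theorem \ref{thm:main}(iii) hold for every $q\in(1,q_*)$, and for $p\ge2$,
\[
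\sup_{t\ge0}\E|e^N_t(\VV)|^p=N^{-\min(p/2,\,q_*-1)+o(1)},\qquad
\sup_{t\ge0}|\E\,e^N_t(\VV)|=N^{-\min(1,\,q_*-1)+o(1)} .
\]
\end{enumerate}
\end{thm}

Part (b) shows that the horizon in Theorem \ref{thm:main}(i) is optimal up to the constant $c$, and that $\theta<1$ cannot be relaxed to $\theta\le1$. Part (c) shows that \eqref{poly} fails in general for $\kappa>q-1$.

\begin{remark}
Part (c) describes killing at the origin at any rate $v=d(1-1/z)\in(0,d-\sqrt d)$. The drift condition of \cite{CV} covers $v<(\sqrt d-1)^2$. The mean square error and the bias are $O(1/N)$ for $v<d-d^{2/3}$, and are polynomially larger for $v>d-d^{2/3}$.
\end{remark}

\begin{proof}
(a) Take $W=1$ and $U=\phi_w$ with $1<w<d$. Then \eqref{driftgen} holds with $a=\chi(w)<0=b$, and Theorem \ref{thm:main}(ii) applies.

(b) Here $\VV\ge0$ and $\lambda_0=(1-z)(d/z-1)>0$. For $U(x)=1+x$ the function $(\LL+\VV)U$ is bounded, which gives \eqref{drift} with $\theta=1$.

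Selection occurs at total rate at most $N\VV(0)$, and only while some particle is at $0$. From any starting point, a free walk avoids $0$ at all times $t\ge1$ with probability at least $c>0$, because $d<1$. So from any configuration, with probability at least $e^{-N\VV(0)}c^N=:e^{-C'N}$, there is no selection before time $1$ and no particle visits $0$ afterwards. Apply the strong Markov property at successive visits to $0$ that are at least one time unit apart. The expected total time during which $0$ is occupied is then at most $e^{C'N}$, so
\[
\int_0^\infty\E\,\mu^N_t(\VV)\,dt\le\VV(0)\,e^{C'N}.
\]
Since $\mu_t(\VV)\to\mu_\infty(\VV)=\lambda_0$, averaging over $t\le e^{2C'N}$ proves the claim.

(c) \emph{Upper bounds.} We have $z^{q_*}=d/z$. Given $q\in(1,q_*)$, choose $w>z$ with $w^q<d/z$, and take $W=\phi_w$ and $U=W^q$. Then $\mu_\infty(U)<\infty$. The potential is nondecreasing, and two copies of $X$ can be coupled so that they stay ordered. Hence $\inf_xQ_t1(x)=Q_t1(0)$, which is bounded below because it converges to $r(0)>0$. So \eqref{driftgen} holds with $a=\chi(w^q)<\lambda_0=b$, and Theorem \ref{thm:main}(iii) gives the upper bounds.

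For the lower bounds we subtract $\lambda_0$ from $\VV$. Then $\mu_t(\VV)=0$, so that $\log Z_T=\int_0^Te^N_t(\VV)\,dt$ and $\E Z_T=1$. Fix $\gamma\in(1,\min(2,q_*))$, and let $W=\phi_w$ with $w>z$ and $w^\gamma<d/z$. Let $x_N$ be the first point with $r(x_N)\ge4N$. Then
\[
\mu_\infty(x_N)\asymp N^{-q_*},\qquad y:=W(x_N)/N\asymp N^{\log w/\log z-1}.
\]
Let $A$ be the event that exactly one particle starts at $x_N$, and that the sum of $W^\gamma$ over the other initial positions is at most $2N\mu_\infty(W^\gamma)$. By independence and Markov's inequality, $\P(A)\ge cN^{1-q_*}$ for large $N$. Choose $T=C\log N$ with $\alpha\rho^TW(x_N)\le N$. By Lemma \ref{lem:basic} and \eqref{gap},
\begin{equation}\label{three}
\E[Z_T\mid\xi_0]=\mu^N_0(Q_T1)\ge3\qquad\text{on }A .
\end{equation}

\emph{Lower bound on the bias.} The function $H(x)=x-1-\log x$ is convex and nonnegative. For every $T'>0$, Jensen's inequality gives
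\[
T'\sup_t|\E\,e^N_t(\VV)|\ge-\E\log Z_{T'}=\E H(Z_{T'})\ge\E H\big(\mu^N_0(Q_{T'}1)\big).
\]
For $T'=T$ the right side is at least $H(3)\P(A)\ge cN^{1-q_*}$. Next fix $T'$ such that the bounded function $Q_{T'}1$ is not constant, which is possible as $Q_t1\to r$. Then the right side is at least $c\,\mathrm{Var}\,\mu^N_0(Q_{T'}1)\ge c/N$.

\emph{Lower bound on the moments.} The bound $cN^{-p/2}$ already holds at $t=0$. Let $\tau=\inf\{t:Z_t\ge2\}$. On $\{\tau\le T\}$ we have $\int_0^T|e^N_t(\VV)|\,dt\ge\log2$. Hence
\begin{equation}\label{momlow}
\sup_t\E|e^N_t(\VV)|^p\ge(\log2/T)^p\,\P(\tau\le T).
\end{equation}
Fix an initial configuration in $A$, and denote conditional probability and expectation by $\P'$ and $\E'$. By Lemma \ref{lem:basic} and the Markov property, $\MM_t=\nu^N_t(Q_{T-t}1)$ is a bounded martingale on $[0,T]$, and it is the compensated sum of its jumps. We have $\MM_0\ge3$ by \eqref{three}, and $\MM_T\le2$ on $\{\tau>T\}$. Therefore
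\begin{equation}\label{pz}
1\le\E'[\MM_{\tau\wedge T};\tau\le T]\le\big(\E'\MM_{\tau\wedge T}^\gamma\big)^{1/\gamma}\,\P'(\tau\le T)^{1-1/\gamma}.
\end{equation}
At each jump we apply the inequality $|a+b|^\gamma\le a^\gamma+\gamma a^{\gamma-1}b+2|b|^\gamma$, valid for $a\ge0$ and $1<\gamma\le2$. Using $Q_{T-t}1\le CW$, Assumption \ref{ass:ips}(b), \eqref{rate} with $f=W^\gamma$, and $Z_t\le2$ before $\tau$, we get
\[
\E'\MM_{\tau\wedge T}^\gamma\le\MM_0^\gamma+CN^{1-\gamma}\int_0^T\E'\nu^N_t(W^\gamma)\,dt
\le C\mu^N_0(W)^\gamma+CTN^{1-\gamma}\mu^N_0(W^\gamma)\le CTy^\gamma .
\]
The middle step uses $Q_tW^\gamma\le CW^\gamma$, which follows from \eqref{gap} for the weight $W^\gamma$. The last step uses the definition of $A$. By \eqref{pz},
\[
\P(\tau\le T)\ge cN^{1-q_*}(Ty^\gamma)^{-1/(\gamma-1)} .
\]
Insert this in \eqref{momlow}. Since $w$ may be taken arbitrarily close to $z$ with $\gamma$ fixed, the claim follows.
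\end{proof}

\section{Application to Dynamic Large Deviations}\label{sec:scgf}

The scaled cumulant generating function of an additive functional of a jump process is the principal eigenvalue $\lambda_0$ of a tilted generator of the form $\LL+\VV$; see \cite[Section 5.1]{AGJ}. It is estimated by
\[
\Lambda^{T,N}=\frac1T\int_0^T\mu^N_t(\VV)\,dt .
\]
In the uniform case, \cite[Proposition 5.5]{AGJ} bounds the $L^p$ error of this estimator by $C(N^{-1/2}+T^{-1})$. Systematic errors of order $1/N$ and $1/T$ were predicted in \cite{NGL}. For $q>2$ the following result gives this order for the whole mean absolute error, including the random part.

\begin{prop}
Under the hypotheses of Theorem \ref{thm:main}(iii), for $0<\kappa<q-1$ there is $C$ such that, for all $N$ and $T$,
\[
\E|\Lambda^{T,N}-\lambda_0|\le C\big(N^{-\min(1,\kappa)}+T^{-1}\big).
\]
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec:proof}, with $\lambda_0=0$ and $N$ large, and write $b_N=N^{-\min(1,\kappa)}$. Let $\Xi(\mu)$ be the logarithm of the point of $[1/R,(1+\alpha)R]$ closest to $\mu(r)$. Then $\Xi$ is bounded, and $\Xi(\mu)=\log\mu(r)$ on $G$. Put
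\[
Y_k=\log\nu_{k,S}(1)+\Xi(\eta_{k+1})-\Xi(\eta_k),\qquad
z_k=\one_{\eta_k\in G}\,\frac{D_{k,S}(r)}{\eta_k(r)} .
\]
The $Y_k$ are uniformly bounded, and $T\Lambda^{T,N}=\sum_{k<n}Y_k+O(1)$ with $n=\lfloor T/S\rfloor$. On $\Omega'_k$, Lemma \ref{lem:good} and $Q_Sr=r$ give $Y_k=\log(1+z_k)$ and $|z_k|\le1/4$. By \eqref{local} and Lemma \ref{lem:good}, both $1-\P(\Omega'_k)$ and $\E\psi_2(z_k)$ are at most $Cb_N$. Hence
\[
\E Y_k^2+\E|Y_k-z_k|\le Cb_N .
\]
Since $\E[z_k\mid\FF_k]=0$, splitting $\sum_kY_k$ into a martingale and its compensator gives
\[
\E\Big|\sum_{k<n}Y_k\Big|\le C\sqrt{nb_N}+Cnb_N\le C(1+nb_N).
\]
Divide by $T$.
\end{proof}

\section{Discussion}\label{sec:disc}

A spectral gap describes the Feynman--Kac flow near its equilibrium, but it does not determine the long-time accuracy of a finite population. That accuracy also depends on whether the population returns after a rare excursion, and on the upper tail of the eigenfunction. Theorem \ref{thm:main} controls both effects, and Theorem \ref{thm:sharp} shows that both occur.

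We have not settled the endpoint $\kappa=q-1$ in \eqref{poly}. Assumption \ref{ass:conf} is sufficient and its strict inequality cannot be dropped, but we do not claim that it is necessary for every individual model. Our proofs use the boundedness of $\VV$ throughout, so hard killing and unbounded potentials are not covered.

\appendix

\section{Criteria for the Spectral Gap}\label{app}

We use the following case of \cite[Theorem 5.2]{DMT}. Consider an irreducible chain with bounded rates on a countable set, with generator $\mathcal G$ and semigroup $P_t$. Suppose that $\mathcal G\phi\le-c\phi+C\one_F$ with $\phi\ge1$, $c>0$ and $F$ finite. Then the chain has an invariant law $\pi$ with $\pi(\phi)<\infty$, and there are $\alpha$ and $\rho<1$ such that $|P_tg-\pi(g)|\le\alpha\rho^t\phi$ for all $|g|\le\phi$.

The first proposition is the usual Doob transform argument, as in \cite[Appendix A]{AGJ}.

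\begin{prop}\label{prop:gap}
Let $X$ be an irreducible pure jump process with bounded rates on a countable set. Suppose that $(\LL+\VV)r=\lambda_0r$ with $0<r\le CW$ and $W\ge1$, and that $(\LL+\VV)W\le aW+C\one_F$ with $a<\lambda_0$ and $F$ finite. Then Assumption \ref{ass:gap} holds after rescaling $r$.
\end{prop}

\begin{proof}
The drift inequality implies that $W$ is a weight. The chain with rates $J(x,y)r(y)/r(x)$ is irreducible, and its total rate $J1-\VV+\lambda_0$ is bounded. Its semigroup is $g\mapsto r^{-1}Q_t(rg)$, and it satisfies the drift condition above with $\phi$ a multiple of $W/r$. Rescale $r$ so that $\pi(1/r)=1$, set $\mu_\infty(f)=\pi(f/r)$, and apply the quoted result to $g=f/r$.
\end{proof}

\begin{prop}\label{prop:auto}
If Assumptions \ref{ass:gap} and \ref{ass:conf} hold with the same weight $U$, then Assumption \ref{ass:gap} also holds with $W=U^{1/q}$ for some $q>1$.
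\end{prop}

\begin{proof}
By H\"older's inequality, $W=U^{1/q}$ is a weight. Let $Q=Q_{s_0}$. Since $\inf Q1\le\mu_\infty(Q1)=1$, \eqref{drift} gives $QU\le\theta U+C$. Hence
\[
QW\le(\theta U+C)^{1/q}\,\|Q1\|^{1-1/q}.
\]
For $q$ close to $1$ there are therefore $\theta'\in(0,1)$ and $M$ such that $QW\le\theta'W$ on $\{U>M\}$. Put $Q'=\one_{U>M}Q$ and $Q''=\one_{U\le M}Q$. Then $Q'W\le\theta'W$ and
\[
Q^n=(Q')^n+\sum_{j<n}(Q')^j\,Q''Q^{n-1-j}.
\]
By \eqref{gap} for $U$, the functions $Q''Q^m1$ are bounded uniformly in $m$. So $Q^n1\le CW$, and letting $n\to\infty$ gives $r\le CW$.

Now let $|f|\le W$ and $\bar f=f-\mu_\infty(f)r$, so that $|\bar f|\le CW$. By \eqref{gap} for $U$, $\|Q''Q^m\bar f\|\le C\rho^{ms_0}$. The expansion of $Q^n$ then yields
\[
|Q^n\bar f|\le C(n+1)\max(\theta',\rho^{s_0})^n\,W .
\]
Intermediate times are covered because $W$ is a weight.
\end{proof}

\end{document}
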